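\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\title[Walks in orthants and differential transcendence]{Random walks in orthants,\\ survival probabilities and\\ differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weighted walks with small steps in an orthant of dimension at least three. We prove that if the product of two generators of the group of the walk has infinite order, then the generating function satisfies no algebraic differential equation in the length variable, nor in any of the remaining space variables. The differentially algebraic models with infinite group found in the quarter plane thus have no such counterpart in higher dimension. For Brownian motion in a trihedral cone with an angle incommensurable with $\pi$, we determine when the positive harmonic function is differentially algebraic, and we deduce a result for walks with arbitrary bounded jumps.
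\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
Walks with small steps in the quarter plane are exactly solvable. Their Green functions are given by integrals on an elliptic curve \cite{FIM}. Their harmonic functions are given by a conformal mapping, which involves Weierstrass functions when there is a drift and trigonometric functions when there is none \cite{KR11,Ra}. These methods are tied to dimension two, and a basic question is whether closed formulas exist in higher dimension.

The question has a standard precise form. A function is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients in each variable, and \emph{D-algebraic} if the equations are allowed to be nonlinear. The second class contains the elementary, elliptic and hypergeometric functions, and is stable under composition. For the $79$ unweighted quadrant models, the generating function is D-finite exactly when a certain group of birational maps is finite, see \cite{BMM,KR12} and the references there. Of the $51$ non-singular models with an infinite group, $9$ are D-algebraic \cite{BBMR} and $42$ are not \cite{DHRS,DH}. For weighted models with an infinite group, the two cases are separated by an arithmetic condition called decoupling \cite{HS}.

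In the octant there are more than eleven million unweighted models, whose study was begun in \cite{BBKM}. Three approaches to their nature suggest themselves, and we use a fourth.

\smallskip\noindent 1. When the group is finite, a sum over its orbit often gives a D-finite expression \cite{BBKM}. Finite groups are rare; see \cite{EHR} for their structure. For $10{,}759{,}449$ of the $11{,}074{,}225$ models, the computations of \cite{KW} found no relation between the three generating involutions.

\smallskip\noindent 2. An irrational critical exponent rules out D-finiteness \cite{BRS}. In dimension three this exponent comes from an eigenvalue of a spherical triangle \cite{DW}, and the method has succeeded when the eigenvalue is explicit \cite{DHW,BPRT}; see also \cite{DS,HJR}. It says nothing about D-algebraicity, since the nine planar models above have irrational exponents.

\smallskip\noindent 3. The Galois theory used in \cite{DHRS,DH,HS} needs a closed difference equation on a curve. In dimension three the unknown boundary terms depend on two space variables, and the functional equation does not provide such an equation.

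\smallskip\noindent 4. We study instead one value of a harmonic function, namely the probability of never leaving the orthant, as a function of the drift. It obeys an exact Schwarz reflection principle under the group. Any system of differential equations for it is therefore invariant under the Zariski closure of the group, which is usually too large for this to be possible.

\subsection*{Results}
Let $\sigma_1,\ldots,\sigma_d$ be the generators of the group of a non-degenerate walk with small steps in ${\bf Z}_+^d$, $d\geq3$, and let $Q(x_1,\ldots,x_d;t)$ be its generating function.

\smallskip\noindent 1. Our main result (Theorem \ref{main}) is that \emph{if some $\sigma_i\sigma_j$ has infinite order, then $Q$ satisfies no algebraic differential equation in $t$, and none in $x_k$ for any $k\neq i,j$.} The weights are arbitrary, and there is no exception analogous to decoupling. We know of no earlier general result on differential transcendence beyond the plane.

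\smallskip\noindent 2. If some $\sigma_k$, $k\neq i,j$, fails to commute with $\sigma_i$ or $\sigma_j$, then even the survival probability is not D-algebraic (Section \ref{sec:main}). The remaining models behave like products, and include the product of a D-algebraic planar model with a simple walk. They are treated by a monodromy argument (Section \ref{sec:product}).

\smallskip\noindent 3. In Appendix \ref{app} we consider Brownian motion in a trihedral cone with one dihedral angle outside $\pi{\bf Q}$. Its positive harmonic function is D-algebraic if and only if the other two angles are right or its degree is an integer. In the latter case it is obtained from a conformal mapping. This yields a transcendence theorem for walks with arbitrary bounded jumps (Section \ref{sec:ext}).

\smallskip
Several ideas come from elsewhere. The Zariski closure of a group of rational maps in jet spaces is Malgrange's groupoid \cite{Malg,Cas}. That a non-torsion translation along an elliptic fibration has a non-constant rotation number is a known consequence of Manin's theorem \cite{Man}, used in surface dynamics \cite{CD,Du}. The integral formula of Section \ref{sec:product} is a variant of those in \cite{FIM}, and expansions with a varying exponent appear in \cite{ENR}.

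\section{Functional equations for survival probabilities}
\label{sec:fe}

\subsection{Walks with small steps in an orthant}
Let $d\geq 3$, let $(p_v)_{v\in{\bf Z}^d}$ be non-negative weights, and put $S(\bx)=\sum_v p_v\bx^v$. The vectors $v$ with $p_v>0$ are the steps. We assume:
\begin{enumerate}[label=(H\arabic*)]
\item All steps belong to $\{-1,0,1\}^d$;
\item The steps are not contained in a closed half space whose boundary passes through the origin;
\item Some path from the origin stays in ${\bf Z}_+^d$ and ends at a point whose coordinates are all positive.
\end{enumerate}
By (H2), in logarithmic coordinates on $(0,\infty)^d$, the function $S$ is proper and has a positive definite Hessian. Let $q(m;n)$ be the total weight of the paths of length $n$ from $0$ to $m$ in ${\bf Z}_+^d$, and
\[
Q(\bx;t)=\sum_{m,n}q(m;n)\bx^mt^n .
\]
Write $S=A_i^+x_i+A_i^0+A_i^-/x_i$, with coefficients free of $x_i$. The involution $\sigma_i$ replaces $x_i$ by $A_i^-/(A_i^+x_i)$ and keeps the other coordinates. It is an analytic diffeomorphism of $(0,\infty)^d$ that preserves $S$, changes the sign of $\partial_iS$, and reverses the volume form $\bigwedge_j dx_j/x_j$. The \emph{group of the walk} is $\langle\sigma_1,\ldots,\sigma_d\rangle$. We often write $(x,y,z)$ for $(x_1,x_2,x_3)$ and $\bx'$ for $(x_4,\ldots,x_d)$.

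\subsubsection*{Example 1} Let $S=x+1/x+y+1/y+xy+z+1/z$. The first five terms define one of the nine D-algebraic planar models with an infinite group \cite{BBMR}. Here $\sigma_1\sigma_2$ has infinite order, and $\sigma_3$ commutes with $\sigma_1$ and $\sigma_2$.

\subsubsection*{Example 2} Replace $xy$ by $xyz$ in Example 1. Setting $z=1$ shows that $\sigma_1\sigma_2$ has infinite order. By symmetry, so do $\sigma_1\sigma_3$ and $\sigma_2\sigma_3$.

\subsection{Differentially algebraic functions}
Let $f$ be an analytic germ on an irreducible complex variety $X$, and $\partial$ a non-zero rational vector field. We call $f$ \emph{$\partial$-algebraic} if $f,\partial f,\partial^2f,\ldots$ generate a field of finite transcendence degree over ${\bf C}(X)$. Equivalently, they satisfy a non-trivial polynomial relation. We call $f$ \emph{D-algebraic} if all its derivatives together generate such a field. We use three standard facts, see for instance \cite[Section 6]{BBMR}.
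\begin{enumerate}[label=(D\arabic*)]
\item Both properties are preserved by sums, products, analytic continuation and algebraic changes of coordinates. The first is unchanged if $\partial$ is multiplied by a non-zero rational function.
\item A function is D-algebraic if and only if it is $\partial_i$-algebraic for every member of a system of algebraic coordinates.
\item A $\partial_i$-algebraic function remains so when another coordinate $x_j$ is given a value $c$. (First divide the equation by the largest possible power of $x_j-c$.)
\end{enumerate}

Now let $X$ be a surface defined over ${\bf R}$, and let $O$ be a connected real surface made of smooth real points of $X$. Analytic germs on $O$ are identified with their holomorphic extensions. Let $f$ be analytic on a connected open set $U\subset O$, and let $\mathscr Z_n$ be the Zariski closure of the set of its $n$-jets. A germ on $O$ is called a \emph{solution} if, for every $n$, its $n$-jets lie in $\mathscr Z_n$. For $a\in U$, let $\mathscr T_a$ be the space of germs $h$ at $a$ such that, for every $n$, the $n$-jet of $h$ is a vertical tangent vector to $\mathscr Z_n$ at the $n$-jet of $f$. Thus $\mathscr T_a$ contains the derivative of any smooth family of solutions through $f$. It is stable under differentiation and integration with respect to parameters.

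\begin{lem}\label{tangent}
If $f$ is D-algebraic, then $\dim\mathscr T_a<\infty$ for a dense set of points $a\in U$.
\end{lem}
\begin{proof}
The varieties $\mathscr Z_n$ are irreducible, and their dimensions are bounded by some $r$. Outside a countable union of proper analytic subsets of $U$, all jets of $f$ are smooth points of these varieties. At such a point $a$, the $n$-jets of the elements of $\mathscr T_a$ span a space of dimension at most $r$, for every $n$. Hence $\dim\mathscr T_a\leq r$.
\end{proof}

\subsection{The functional equation and a reflection principle}
Translate the paths by ${\bf 1}=(1,\ldots,1)$ and stop them when a coordinate vanishes. Let $F_i(\bx;t)$ count the stopped paths, by length and final position, for which $i$ is the smallest index of a vanishing coordinate. Then
\begin{equation}\label{fe}
(1-tS)\,\bx^{\bf 1}Q=\bx^{\bf 1}-F_1-\cdots-F_d .
\end{equation}
The series $F_i$ has non-negative coefficients and is free of $x_i$. It is obtained from $F_i+\cdots+F_d$ by setting $x_i=0$. So if $Q$ is $\partial$-algebraic for a coordinate derivation $\partial$, then so is every $F_i$.

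If $\bx$ and $t$ are positive and $tS(\bx)<1$, all these series converge near the closed polydisc of radii $(\bx,t)$, by comparison with $\sum_n(tS)^n$. For $F_i$ it is enough that this inequality hold after a change of $x_i$. In particular $f_i(\bx)=F_i(\bx;1/S(\bx))$ is analytic wherever $\partial_iS\neq0$.

Let ${\bf P}_{\bx}$ be the law of the walk from the origin with jump probabilities $p_v\bx^v/S(\bx)$, and let $\tau$ be its exit time from ${\bf Z}_+^d$. Summing over the exit events gives
\[
\Psi(\bx):=\bx^{\bf 1}\,{\bf P}_{\bx}[\tau=\infty]=\bx^{\bf 1}-f_1(\bx)-\cdots-f_d(\bx).
\]
The $i$th component of the drift has the sign of $\partial_iS$. Hence $\Psi$ vanishes outside
\[
\Omega=\{\bx\in(0,\infty)^d:\partial_iS(\bx)>0\text{ for all }i\}.
\]
On $\Omega$ it is analytic, and it is positive by (H3) and the law of large numbers. The \emph{$i$th wall} is the set where $\partial_iS=0$ and the other partial derivatives are positive.

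\begin{lem}\label{reflection}
Near the $i$th wall, the function $e_i=\bx^{\bf 1}-\sum_{j\neq i}f_j$ is analytic. It equals $f_i$ outside $\Omega$, while inside $\Omega$
\[
\Psi=e_i-f_i=e_i-e_i\circ\sigma_i .
\]
Thus $\Psi|_\Omega$ continues analytically through the wall, and the continuation is odd under $\sigma_i$.
\end{lem}
\begin{proof}
We have $\Psi=e_i-f_i$ on both sides of the wall, and $\Psi=0$ on the outer side. The map $\sigma_i$ exchanges the two sides and leaves $f_i$ invariant.
\end{proof}

\subsection{The kernel curves and their rotation angle}\label{sec:kernel}
Fix positive $z$ and $\bx'$. Let $(x_c,y_c)$ be the point where $S$ is minimal as a function of $(x,y)$. The equation $tS=1$ defines a curve $\mathscr C\subset{\bf P}^1\times{\bf P}^1$ of bidegree $(2,2)$. We recall the following from \cite[Section 2.3]{FIM}; see also \cite[Section 2.5]{Ra}.

If $0<t<1/S(x_c,y_c)$, then $\mathscr C$ is smooth of genus one, and $\sigma_2\sigma_1$ acts on it as a translation. If $t=1/S(x_c,y_c)$, then exactly two of the four branch points of $y:\mathscr C\to{\bf P}^1$ merge at $y_c$, and there are two cases.
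\begin{itemize}
\item If the projected steps $(v_1,v_2)$ generate ${\bf Z}^2$, then the disc $|y|<y_c$ contains exactly one branch point, which is simple. For $|x|=x_c$ and $x\neq x_c$, one root $y$ of the kernel lies inside this disc and the other outside its closure.
\item Otherwise all non-zero projected steps are diagonal. Then $\mathscr C$ is invariant under $\iota(x,y)=(-x,-y)$, the disc contains no branch point, and the statement on the roots holds for $x\neq\pm x_c$.
\end{itemize}
The same is true with $x$ and $y$ exchanged.

In the smooth case, the positive real points of $\mathscr C$ form an oval. Parametrize it by $\varphi\in{\bf R}/2\pi{\bf Z}$, where $d\varphi$ is proportional to the holomorphic differential $dx/(xy\,\partial_yS)$. Choose the origin and the orientation so that $y$ is minimal at $\varphi=0$ and $x$ is minimal at some $\varphi=\theta\in(0,\pi)$. Then
\begin{equation}\label{angle}
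\sigma_1(\varphi)=-\varphi,\qquad\sigma_2(\varphi)=2\theta-\varphi .
\end{equation}
The angle $\theta=\theta(z,\bx',t)$ is analytic on a connected open set.

\begin{lem}\label{twist}
If $\sigma_1\sigma_2$ has infinite order, then $\partial_z\theta\not\equiv0$ and $\partial_t\theta\not\equiv0$.
\end{lem}
\begin{proof}
We use Manin's theorem of the kernel \cite{Man} in the following form. Consider a one-parameter algebraic family of elliptic curves with non-constant $j$-invariant. If the elliptic logarithm of a section is locally a constant linear combination of the periods, then the section is torsion.

Let only $z$ vary, or only $t$. At one end of the interval of parameters the oval shrinks to a point. Two branch points then merge while the other two stay away from them, so $j\to\infty$. The translation $\sigma_2\sigma_1$ is a section of the Jacobian family. By \eqref{angle}, its logarithm is $\theta/\pi$ times the period along the oval. If one of the two partial derivatives of $\theta$ vanished identically, $\theta/\pi$ would therefore be rational everywhere, and so constant. Then $\sigma_1\sigma_2$ would have finite order.
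\end{proof}

\section{Differential transcendence}
\label{sec:main}

\begin{thm}\label{main}
Let $d\geq3$ and assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. Let $i,j,k$ be distinct indices such that $\sigma_i\sigma_j$ has infinite order.
\begin{enumerate}[label={\rm(\roman*)}]
\item The series $Q$ is neither $\partial_t$-algebraic nor $\partial_{x_k}$-algebraic.
\item If $\sigma_k$ fails to commute with $\sigma_i$ or with $\sigma_j$, then $Q$ is not $\partial_{x_i}$- or $\partial_{x_j}$-algebraic either, and $\Psi|_\Omega$ is not D-algebraic.
\end{enumerate}
\end{thm}

We take $(i,j,k)=(1,2,3)$. In Section \ref{sec:slice} we reduce to three variables and separate two cases. The first is settled in Sections \ref{sec:transfer} and \ref{sec:closure}, and the second in Section \ref{sec:product}.

\subsection{Reduction to three variables}\label{sec:slice}
For fixed $\bx'$, call \emph{centre} the point where $S$ is minimal as a function of $(x,y,z)$, and let $1/t_*$ be the minimum. In logarithmic coordinates, the gradient of $S$ is a local diffeomorphism at its zero. So there is a non-empty open set of $\bx'$ such that $\partial_lS>0$ at the centre for all $l\geq4$. By Lemma \ref{twist}, we can fix such an $\bx'$ for which both partial derivatives of $\theta(z,t)$ are not identically zero. In case (ii) we also require that the commutation fail for this $\bx'$. From now on $\bx'$ is omitted.

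Let $t<t_*$ be close to $t_*$. The set $O_t$ of positive $(x,y,z)$ with $tS=1$ is an analytic sphere, strictly convex in logarithmic coordinates. On it $\partial_lS>0$ for $l\geq4$. The Gauss map identifies $O_t\cap\Omega$ with a spherical triangle, whose sides lie in the first three walls. The coordinate $z$ ranges over an interval $[z_-,z_+]$, and $(z,\varphi)$ are coordinates outside the two poles $z=z_\pm$.

Put $\widetilde z=z\circ\sigma_3$. We say that we are in the \emph{product case} if $\partial_\varphi\widetilde z\equiv0$ for all $t$. Then $\sigma_3$ maps the oval at height $z$ onto the oval at height $\widetilde z$, without changing $x$ and $y$. It therefore commutes with $\sigma_1$ and $\sigma_2$. In particular (ii) never concerns the product case.

For the rest of this section we assume that we are not in the product case. We fix $t$ such that $\theta(z)$ is non-constant and $\partial_\varphi\widetilde z\not\equiv0$ on $O=O_t$. Let $X$ be the irreducible complex surface containing $O$, and let $\Psi_O$ be the restriction of $\Psi$ to $O\cap\Omega$.

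\subsection{From the generating function to the survival probability}\label{sec:transfer}

\begin{lem}\label{transfer}
Suppose that $\Psi|_\Omega$ is D-algebraic, or that $Q$ is $\partial$-algebraic for some $\partial\in\{\partial_x,\partial_y,\partial_z,\partial_t\}$. Then $\Psi_O$ is D-algebraic.
\end{lem}
\begin{proof}
If $\Psi$ is D-algebraic in $(x,y,z)$, pass to the coordinates $(x,y,1/S)$ and apply (D2) and (D3).

Suppose that $Q$ is $\partial_t$-algebraic. Then $f_1=F_1(y,z;1/S)$ is $\partial_x$-algebraic on each side of the first wall. By Lemma \ref{reflection}, so is $e_1$, and hence so is $\Psi=e_1-f_1$. The second and third walls give the same for $\partial_y$ and $\partial_z$, and we are in the previous situation.

Suppose that $Q$ is $\partial_z$-algebraic. On $O$, the function $f_1=F_1(y,z;t)$ then satisfies an algebraic differential equation along the curves $y=\text{const}$, on each side of the wall. As before, so does $\Psi_O$. Using $F_2$ we get the same along the curves $x=\text{const}$. Since $(x,y)$ are coordinates on $O\cap\Omega$, (D2) applies. The cases of $\partial_x$ and $\partial_y$ are identical.
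\end{proof}

\subsection{The closure of the group}\label{sec:closure}
We use the sets $\mathscr Z_n$ and the solutions associated with $f=\Psi_O$. For $i\leq 3$, the map $h\mapsto-h\circ\sigma_i$ induces a birational map of each jet space, which is biregular over $O$. By Lemma \ref{reflection} it preserves $\mathscr Z_n$. Hence it sends solutions to solutions.

\begin{lem}\label{flow}
For all real $s$ and $r$, composition with
\[
\Phi_{s,r}(z,\varphi)=(z,\varphi+s+r\theta(z))
\]
sends solutions to solutions.
\end{lem}
\begin{proof}
This holds for $(\sigma_2\sigma_1)^m=\Phi_{0,2m}$, $m\in{\bf Z}$. Let $z_0$ be such that $\theta_0=\theta(z_0)\notin\pi{\bf Q}$. Fix a jet in $\mathscr Z_n$ at a point of height $z_0$, and a polynomial equation of $\mathscr Z_n$ over an affine neighborhood of $O$. Transport the jet by the map
\[
\varphi\mapsto\varphi+s+r(\theta(z)-\theta_0)
\]
and evaluate the equation. The result is a polynomial $\sum_{l\leq l_0}c_l(s)r^l$, with continuous $2\pi$-periodic coefficients. It vanishes at $(s,r)=(2m\theta_0,2m)$ for all $m$. Therefore $c_{l_0}(2m\theta_0)\to0$ as $m\to\infty$, and $c_{l_0}\equiv0$ by density. By induction all the $c_l$ vanish.

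Thus, if $h$ is a solution, the jets of $h\circ\Phi_{s,r}$ lie in $\mathscr Z_n$ at every such height $z_0$. These heights are dense because $\theta$ is analytic and non-constant, and $\mathscr Z_n$ is closed.
\end{proof}

\begin{prop}\label{nonproduct}
The function $\Psi_O$ is not D-algebraic.
\end{prop}
\begin{proof}
Let $\eta=a(z,\varphi)\partial_z+b(z,\varphi)\partial_\varphi$ be the pullback of $\partial_\varphi$ by $\sigma_3$. It is analytic outside at most four points. The area form on $O$ obtained by dividing the logarithmic volume form by $dS$ is $dJ(z)\wedge d\varphi$ for some strictly monotone $J$. It is reversed by $\sigma_3$. Since $\partial_\varphi$ is the Hamiltonian field of $J(z)$, we get
\[
a=\pm\,\partial_\varphi\big(J(\widetilde z)\big)/J'(z).
\]
So $a$ has mean zero in $\varphi$, and it does not vanish identically.

Suppose that $\Psi_O$ is D-algebraic. By Lemma \ref{tangent}, the space $\mathscr T$ is finite-dimensional at some point whose oval avoids the four points above. Near this oval, some Fourier coefficient $a_n(z)$ of $a$, with $n\neq0$, is not identically zero.

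The flow of $\Phi_{s,r}^*\eta$ is a composition of the maps $\Phi$ and of two copies of $\sigma_3$. It preserves solutions, so $(\Phi_{s,r}^*\eta)\Psi_O\in\mathscr T$. Explicitly,
\[
\Phi_{s,r}^*\eta=a(z,\varphi+s+r\theta)\,(\partial_z-r\theta'\partial_\varphi)+b(z,\varphi+s+r\theta)\,\partial_\varphi .
\]
Taking the $n$th Fourier coefficient in $s$, we find that for every $r$
\[
e^{inr\theta(z)}(h_0+rh_1)\in\mathscr T,\qquad h_1=-e^{in\varphi}a_n\theta'\,\partial_\varphi\Psi_O,
\]
where $h_0$ does not depend on $r$. We have $h_1\not\equiv0$. Indeed, on an oval close to the upper pole, $\Psi_O$ is positive on an arc and tends to zero at both ends.

For a polynomial $P$, apply $P(\partial_r)$ at $r=0$. This gives
\[
P(in\theta)\,h_0+P'(in\theta)\,h_1\in\mathscr T .
\]
Since $\mathscr T$ is finite-dimensional, this expression vanishes for two linearly independent polynomials $P_1$ and $P_2$. Then $(P_1P_2'-P_1'P_2)(in\theta)\equiv0$. As $\theta$ is non-constant, the Wronskian of $P_1$ and $P_2$ is zero, a contradiction.
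\end{proof}

Lemma \ref{transfer} and Proposition \ref{nonproduct} prove Theorem \ref{main} outside the product case.

\section{The product case}
\label{sec:product}

In the product case the group preserves the family of ovals, and the preceding argument gives nothing. We work directly with
\[
G(z,t)=F_1(y_1,z;t)-F_1(y_2,z;t),\qquad I(z,t)=G(z,t)-G(\widetilde z,t),
\]
where $y_1>y_2$ are constants slightly smaller than the value of $y_c$ at the centre. We show that $I$ solves a planar problem (Section \ref{sec:planar}) and has infinitely many linearly independent branches (Section \ref{sec:branches}). We then show that these branches act on $G$ by translations (Section \ref{sec:end}).

\subsection{Local coordinates}
Put $\eps=1/t-S(x_c,y_c,z)$. Near the centre, $(\eps,z)$ and $(t,z)$ are equivalent systems of parameters. For fixed $t<t_*$, the function $\eps$ is positive on $(z_-,z_+)$ and has simple zeros at $z_\pm$. All parameters below are close to their central values.

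\begin{lem}\label{chart}
Near the centre there are holomorphic coordinates $(Z,W,z)$, with $W=\overline Z$ and $\arg Z=\varphi$ at real points, in which $\mathscr C$ has equation $ZW=\eps$. The functions $\theta$ and $\widetilde z$ are holomorphic in $(\eps,z)$, including at $\eps=0$. Moreover
\begin{gather*}
\sigma_1(Z,W)=(W,Z),\qquad\sigma_2(Z,W)=(e^{2i\theta}W,e^{-2i\theta}Z),\\
\log(y/y_c)=-c\,(Z+W)+\cdots,\qquad\log(x/x_c)=-c'(e^{-i\theta}Z+e^{i\theta}W)+\cdots,
\end{gather*}
where $c,c'>0$ and $0<\theta<\pi$ for real parameters, and the dots are of order at least two in $(Z,W)$.
\end{lem}
\begin{proof}
The analytic Morse lemma with a parameter gives a real-analytic complex coordinate $Z_0$ with $S-S(x_c,y_c,z)=|Z_0|^2$. The Hamiltonian field of $S$ is a non-vanishing analytic multiple of the rotation field. Its period is analytic in $(|Z_0|^2,z)$, so $\partial_\varphi$ generates a circle action that is analytic at $Z_0=0$. Let $Z$ be the first Fourier coefficient of $Z_0$ for this action, conjugating $Z_0$ first if necessary. It is a coordinate in which the action is rotation.

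Invariant analytic functions, such as $S$ and $\widetilde z$, are analytic in $(|Z|^2,z)$. Since $\sigma_1$ and $\sigma_2$ reverse the action, each sends $Z$ to $\overline Z$ times an invariant function of modulus one. Multiplying $Z$ by a suitable invariant function gives the stated normalizations. The linear terms follow because $y$ is $\sigma_1$-invariant, $x$ is $\sigma_2$-invariant, and their differentials are independent.
\end{proof}

The map $\sigma_3$ permutes the ovals and changes the sign of $\partial_zS$. Hence $z\mapsto\widetilde z$ exchanges $z_-$ and $z_+$.

\subsection{An integral formula}\label{sec:planar}
Let $z\in(z_-,z_+)$. The curves $\mathscr C$ at heights $z$ and $\widetilde z$ share their oval, so they coincide. The point $(x_c(z),y_c(z))$ lies inside this oval, so \eqref{fe} holds at both heights on the bidisc $\{|x|\leq x_c,|y|\leq y_c\}$. When we subtract the two equations on $\mathscr C$, the term $F_3$ cancels:
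\begin{equation}\label{planar}
g_1(y)+g_2(x)=B(x,y).
\end{equation}
Here $g_1$, $g_2$ and $B$ are the differences between the values at $z$ and at $\widetilde z$ of $F_1$, $F_2$ and $\bx^{\bf 1}-\sum_{l\geq4}F_l$. We have $I=g_1(y_1)-g_1(y_2)$. Since $\partial_lS\neq0$ at the centre for $l\geq4$, the function $B$ is holomorphic near the closed bidisc, jointly with the parameters, \emph{including at $\eps=0$}.

We assume first that the projected steps generate ${\bf Z}^2$. The other case is treated at the end of this section.

\subsubsection*{The contour}
Fix a small $\delta>0$, and consider the singular curve at the central parameters. Follow the smaller root $y$ as $x$ goes counterclockwise round $|x|=x_c$. By Lemma \ref{chart}, this path leaves the node on the branch $W=0$ and returns on the branch $Z=0$. On each branch, the open bidisc is locally a sector. Pushing the path slightly inside, we get an arc $\Gamma_0$ in the open bidisc, from $(Z,W)=(\delta e^{i\theta/2},0)$ to $(0,\delta e^{-i\theta/2})$.

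The arcs $\Gamma_0$ and $\sigma_1\Gamma_0$ form a loop together with the two circular arcs
\[
\{|Z|=\delta,\ |\arg Z|\leq\theta/2\},\qquad\{|W|=\delta,\ |\arg W|\leq\theta/2\}.
\]
This loop lies in $\mathscr C\cap\{|y|<y_c\}$. That set is a double cover of a disc with one branch point, so it is a disc. The loop therefore bounds a compact $2$-chain $D_1$ in it. Using $\sigma_2$, we get in the same way a compact chain $D_2$ in $\mathscr C\cap\{|x|<x_c\}$. All these objects lie in the smooth part of the curve, so they deform to nearby parameters.

The form $dZ/Z$ extends to the holomorphic differential of $\mathscr C$. Let $\omega$ be its primitive extending $\log Z$. For $\eps>0$, it is a coordinate on the universal cover ${\bf C}$ of $\mathscr C$. Put $L=\log\eps$. Then $\sigma_1$ and $\sigma_2$ lift to
\[
\omega\mapsto L-\omega\qquad\text{and}\qquad\omega\mapsto L+2i\theta-\omega .
\]
Continued along $\Gamma_0$, the function $\omega$ becomes $\kappa-\log W$, with $\kappa$ holomorphic in $(\eps,z)$. Put $\Lambda=\kappa-L$.

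The segment $\{\Im\omega=\theta/2,\ L-\log\delta\leq\Re\omega\leq\log\delta\}$, followed by $\Gamma_0$, projects to a closed curve in the open bidisc. Its translates by $\Lambda{\bf Z}$ form an infinite path $\Gamma$, oriented from left to right.

On the lifts of $D_1$ and $D_2$ we have $|\omega|\leq C$, uniformly in the parameters. For $m=1,2$, let $\omega_m(\eps,z)$ be the solution of $y=y_m$ in the chart with $|Z|\gg|W|$. It is holomorphic, and real for real parameters. We now fix $y_1$ and $y_2$ so close to $y_c$ that $\omega_m<-C-1$, and we shrink the range of the parameters accordingly. Set $\beta=\pi/\theta$ and
\[
K(\omega)=\frac{d}{d\omega}\log\frac{e^{\beta\omega}-e^{\beta\omega_1}}{e^{\beta\omega}-e^{\beta\omega_2}} .
\]
This function has period $2i\theta$, and decays exponentially as $\Re\omega\to\pm\infty$.

\begin{lem}\label{integral}
For real parameters with $\eps>0$ small,
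\begin{equation}\label{formula}
2\pi i\,I=\int_\Gamma B\cdot\big(K(L-\omega)-K(\omega)\big)\,d\omega .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{chart}, we have $|y|<y_c$ on the rectangle
\[
R=\{|\Im\omega|\leq\theta/2,\ L-\log\delta\leq\Re\omega\leq\log\delta\}.
\]
The translates of $R$ and $D_1$ by $\Lambda{\bf Z}$ form a chain bounded by $\Gamma$ and $L-\Gamma$. On it, $g_1$ is holomorphic and bounded, and the only poles of $K$ are $\omega_1,\omega_2\in R$. The residue theorem and the symmetry $g_1\circ\sigma_1=g_1$ give \eqref{formula} with $g_1$ in place of $B$.

The translates of $R+i\theta$ and $D_2$ form a chain bounded by $\Gamma$ and $L+2i\theta-\Gamma$, which contains no pole of $K$. So the same integral with $g_2$ in place of $B$ is zero. We add the two identities and use \eqref{planar}.
\end{proof}

\subsubsection*{Diagonal steps}
In this case the central curve has a second node, the image of the first by $\iota$. This map preserves the holomorphic differential and commutes with $\sigma_1$ and $\sigma_2$. The arc $\Gamma_0$ now runs to the second node and ends at $\iota(0,\delta e^{-i\theta/2})$. The loop bounding $D_m$ consists of $\Gamma_0$, $\iota\sigma_m\Gamma_0$ and one circular arc at each node. It bounds because $\mathscr C\cap\{|y|<y_c\}$ and $\mathscr C\cap\{|x|<x_c\}$ are each a disjoint union of two discs. Translation by $\Lambda$ is now a lift of $\iota$. Lemma \ref{integral} and its proof are unchanged. On every second translate, $B$ is replaced by $B\circ\iota$, which does not affect the argument below.

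\subsection{The branches of $I$}\label{sec:branches}
Let $M$ denote analytic continuation once around $\eps=0$, that is, $L\mapsto L+2\pi i$.

\begin{lem}\label{monodromy}
The function $I$ continues holomorphically in $(L,z)$ to the region where $|\eps|$ and $|\eps^\beta|$ are small. It is bounded there when $\Im L$ is bounded, and
\begin{equation}\label{series}
(M-1)I=\sum_{N\geq1}c_N(\eps,z)\,\eps^{N\beta(\eps,z)},
\end{equation}
where the $c_N$ are holomorphic and satisfy $|c_N|\leq C^N$ on a fixed neighborhood of the central parameters.
\end{lem}
\begin{proof}
Write \eqref{formula} as a sum over $n\in{\bf Z}$ of integrals over one period of $\Gamma$, with $\omega$ replaced by $\omega+n\Lambda$. Fix $\delta_0$ much smaller than $e^{\omega_1}$ and $e^{\omega_2}$. Cut the period into an inner segment, where $|Z|,|W|\leq\delta_0$, and an outer arc.

The outer arc stays in the smooth part of the family. On it, the two terms $K(\omega)$ and $K(\kappa-\omega)$ contribute functions holomorphic in $(\eps,z)$. The other terms sum to a convergent power series in $e^{-\beta\Lambda}=e^{-\beta\kappa}\eps^\beta$, with holomorphic coefficients. So the outer contribution has the required form.

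On the inner segment, expand $K$ at $\pm\infty$ and expand $B$ in powers of $Z$ and $W$. The integrand becomes a convergent sum of monomials
\[
Z^{a+j\beta}W^b\eps^{nj\beta},\qquad a,b,n\geq0,\quad j\geq1,
\]
and of those with $Z$ and $W$ exchanged. The coefficients are holomorphic and $O(\delta^{-a-b}C^{(n+1)j})$. Put $\gamma=a-b+j\beta$, $Z_0=\delta_0e^{i\theta/2}$ and $W_0=\delta_0e^{-i\theta/2}$. The integral of this monomial is
\[
\frac1\gamma\Big(Z_0^{\gamma}\,\eps^{b+nj\beta}-W_0^{-\gamma}\,\eps^{a+(n+1)j\beta}\Big).
\]
For complex $L$ we integrate along the straight segment from $L-\log W_0$ to $\log Z_0$. This gives the continuation. It also gives the bound, since the integrand decays exponentially away from the two ends.

The operator $M-1$ multiplies the two terms above by $e^{2\pi in\gamma}-1$ and $e^{2\pi i(n+1)\gamma}-1$. This removes the denominator $\gamma$, and it kills the first term when $n=0$. The two quotients by $\gamma$ are $O(C^{(n+1)j})$, uniformly in $a$ and $b$. Summing over $a$ and $b$, and collecting the finitely many pairs $(n,j)$ that give each power of $\eps^\beta$, we obtain \eqref{series}.
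\end{proof}

\begin{lem}\label{nonzero}
The function $(M-1)I$ is not identically zero.
\end{lem}
\begin{proof}
Otherwise $I$ is single-valued and bounded, and so holomorphic, near $\eps=0$. Fix $t$. The power series $G(\cdot,t)$ converges for $|z|<z_+$. Since $\widetilde z$ maps $z_+$ to $z_-$, the function $G=I+G(\widetilde z,t)$ continues through $z_+$. Its coefficients are non-negative, so by Pringsheim's theorem it converges at some $z'>z_+$. As $y_1^n-y_2^n\geq(1-y_2/y_1)y_1^n$ for $n\geq1$, the series $F_1(y,z;t)-F_1(0,z;t)$ converges at $(y_1,z')$.

In logarithmic coordinates, the domain of convergence of this series is convex. It contains $(y_1,z')$ and the projection of the body $\{tS<1\}$. That projection has a smooth boundary, with a horizontal tangent at its top point $(y_c(z_+),z_+)$. Hence the top point is interior to the domain of convergence.

Since $F_1(0,z;t)$ converges for $z<z_+$, the function $f_1$ is analytic on $O_t$ at the points of the first wall close to the upper pole. So is $\Psi=e_1-f_1$. This is impossible, because $\Psi$ is zero on one side of the wall and positive on the other.
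\end{proof}

\begin{lem}\label{independent}
Let $\partial$ be $\partial_z$ or $\partial_t$, in the coordinates $(z,t)$. Any finite number of the functions $M^n(M-1)I$, $n\in{\bf Z}$, have a non-zero Wronskian with respect to $\partial$.
\end{lem}
\begin{proof}
By Lemma \ref{nonzero} and the choice of $\bx'$, there is a real line in the direction of $\partial$ that crosses $\eps=0$ transversally, on which $\beta$ is non-constant and some $c_N$ is not identically zero. We use $\eps$ as a coordinate on it. It is enough to prove linear independence on this line.

By \eqref{series}, a linear relation reads
\[
\sum_{N\geq1}d_N(\eps)\,\eps^{N\beta(\eps)}=0,\qquad d_N=c_N\,P(e^{2\pi iN\beta}),
\]
for a non-zero Laurent polynomial $P$. Some $d_N$ is not identically zero, since $\beta$ is non-constant. Put $\beta_0=\beta(0)>0$ and write
\[
\eps^{N\beta}=\eps^{N\beta_0}\exp\big(N(\beta-\beta_0)L\big).
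\]
As $\eps\downarrow0$, the sum has an asymptotic expansion in real powers of $\eps$, with coefficients polynomial in $L$. This formal series must vanish.

Differentiate it formally in $L$ and divide by $\beta-\beta_0$. Repeating this, we obtain $\sum_NN^kd_N\eps^{N\beta}=0$ as a formal series for every $k\geq0$. Among the terms $d_N\eps^{N\beta}$, finitely many have minimal order in $\eps$. Their leading coefficients $\lambda_N$ are non-zero and satisfy $\sum N^k\lambda_N=0$ for all $k$. This contradicts the non-vanishing of the Vandermonde determinant.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{sec:end}
Suppose that $Q$ is $\partial$-algebraic, with $\partial=\partial_z$ or $\partial_t$. By (D1) and (D3), there is a non-zero polynomial $P$ such that
\begin{equation}\label{ade}
P(z,t,G,\partial G,\ldots,\partial^rG)=0 .
\end{equation}
Take $t$ so close to $t_*$ that the branches $M^nI$ with $|n|\leq2r+2$ are defined along $(z_-,z_+)$ and around its ends. Let $\gamma_\pm$ be the loop in the $z$-plane that starts from a point of this segment, follows it, turns once counterclockwise around $z_\pm$, and returns. Each loop winds once around $\eps=0$, so both act as $M$ on the branches of $I$.

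They act differently on $G$. This function is holomorphic near $[z_-,z_+)$, so $\gamma_-$ fixes it. The function $G(\widetilde z,t)$ is holomorphic near $(z_-,z_+]$, so $n$ turns along $\gamma_+$ change $G$ into $G+(M^n-1)I$. Consequently $\gamma_+^n$ followed by $\gamma_-^{-n}$ fixes the branches of $I$ and acts by
\[
G\mapsto G+h_n,\qquad h_n=(1-M^{-n})I=(M^{-1}+\cdots+M^{-n})(M-1)I .
\]
Composing these loops and their inverses, we see that
\[
G+m_1h_1+\cdots+m_{r+1}h_{r+1}
\]
is an analytic continuation of $G$ for all integers $m_n$. It therefore satisfies \eqref{ade}. Since $P$ is a polynomial, the same holds for all complex $m_n$.

By Lemma \ref{independent}, the Wronskian of $h_1,\ldots,h_{r+1}$ is non-zero at a generic point $(z,t)$. At such a point, the derivatives of orders $0,\ldots,r$ of these solutions fill ${\bf C}^{r+1}$. Hence $P=0$, a contradiction. \qed

\section{Extensions}
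\label{sec:ext}

\subsection{More general jumps}
Without (H1) there is no group, but the reflection principle reappears in the Brownian limit. Let $d=3$, and let the weights have finite support and satisfy (H2) and (H3). After rescaling the variables, we may assume that $S$ has its minimum $1$ at $(1,1,1)$. The weights then define a centred walk $(X_n)$, with covariance matrix $\Sigma$.

The cone $\Sigma^{-1/2}{\bf R}_+^3$ has dihedral angles $\arccos(-\Sigma_{ij}/\sqrt{\Sigma_{ii}\Sigma_{jj}})$. Let $u$ be its r\'eduite, that is, its positive harmonic function vanishing on the boundary, and let $\nu$ be the degree of homogeneity of $u$.

\begin{thm}\label{large}
Suppose that one of the three angles is not in $\pi{\bf Q}$, that the other two are not both right, and that $\nu\notin{\bf Z}$. Then $Q$ is not D-algebraic.
\end{thm}
\begin{proof}
Put $Y_n=\Sigma^{-1/2}X_n$. Let ${\bf P}^k$ be the law of the walk tilted by $e^{k\cdot Y_1}$, and let $\rho(k)={\bf P}^k[\tau=\infty]$. When the drift points into the cone, ${\bf P}^k[\tau=n]$ decays exponentially. The exit series $1-(1-tS)Q$ then converges near the corresponding point $(\bx,1/S(\bx))$. So if $Q$ is D-algebraic, then so is $\rho$ for such $k$. We claim that
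\begin{equation}\label{limit}
\eps^{-\nu}\rho(\eps k)\to c\,u(k)\quad\text{as }\eps\downarrow0,\qquad c>0,
\end{equation}
with all derivatives, for $k$ in compact subsets of the open cone.

By \cite[Theorems 1 and 3]{DW}, ${\bf P}^0[\tau>n]\sim c_1n^{-\nu/2}$, where $c_1>0$ thanks to (H3). Moreover, given $\tau>n$, the variable $Y_n/\sqrt n$ converges in law to a density proportional to $u(y)e^{-|y|^2/2}$. We also have
\begin{equation}\label{gauss}
{\bf P}^0\big[\tau>n,\ \max_{i\leq n}|Y_i|>A\sqrt n\big]\leq Cn^{-\nu/2}e^{-A^2/C}.
\end{equation}
Indeed, on this event the walk moves by at least $c_2A2^{-j/4}\sqrt n$ during some time interval $[2^{-j-1}n,2^{-j}n]$. The Markov property and Hoeffding's maximal inequality bound the corresponding probability by $C(2^{-j}n)^{-\nu/2}\exp(-A^22^{j/2}/C)$, and we sum over $j$.

Take $n=\lfloor T\eps^{-2}\rfloor$. By a change of measure, with uniform integrability from \eqref{gauss},
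\[
\eps^{-\nu}{\bf P}^{\eps k}[\tau>n]\to c_3T^{-\nu/2}\int u(y)\,e^{-|y-\sqrt Tk|^2/2}\,dy .
\]
The right side tends to $c\,u(k)$ as $T\to\infty$. For $n\geq\eps^{-2}$, the Markov property at time $\eps^{-2}$ and Hoeffding's inequality give
\begin{equation}\label{late}
{\bf P}^{\eps k}[n<\tau<\infty]\leq C\eps^\nu e^{-\eps^2n/C}.
\end{equation}
This proves \eqref{limit} pointwise, with a locally uniform bound.

Differentiating the change of measure bounds the derivatives of order $N\geq1$ of $k\mapsto\rho(\eps k)$ by
\[
C\,{\bf E}^{\eps k}\big[(\eps|Y_\tau|+\eps\sqrt\tau+\eps^2\tau)^N;\ \tau<\infty\big].
\]
For $n\leq\eps^{-2}$, the event $\{n<\tau\leq2n\}$ contributes $O((\eps\sqrt n)^Nn^{-\nu/2})$, by \eqref{gauss}. For $n\geq\eps^{-2}$ it contributes $O(\eps^\nu(\eps^2n)^Ne^{-\eps^2n/C})$, by the proof of \eqref{late} and the Cauchy--Schwarz inequality after time $\eps^{-2}$. For $N>\nu$, the sum over dyadic $n$ is $O(\eps^\nu)$. Interpolation and the Arzel\`a--Ascoli theorem complete the proof of the claim.

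In each variable, the functions $\eps^{-\nu}\rho(\eps k)$ satisfy differential equations of a fixed order and degree. Normalize their coefficient vectors and pass to a subsequence. The limiting equations are non-zero and show that $u$ is D-algebraic. This contradicts Theorem \ref{brownian} below.
\end{proof}

\subsection{Questions not treated here}
Theorem \ref{main} says nothing when all the products $\sigma_i\sigma_j$ have finite order, as for the three-dimensional Kreweras walk. It concerns the complete generating function, and does not decide the nature of specializations such as $Q(0,\ldots,0;t)$. Finally, for a centred walk, we do not know the nature of the generating function of the positive harmonic function, which is computed in \cite{Ra} in dimension two.

\appendix
\section{Harmonic functions for Brownian motion in a trihedral cone}
\label{app}

Let $\Delta$ be a convex spherical triangle. The r\'eduite of the cone over $\Delta$ is $u=r^\nu\psi$, where $\psi$ is the principal Dirichlet eigenfunction of $\Delta$, with eigenvalue $\nu(\nu+1)$. Clearly $u$ is D-algebraic if and only if $\psi$ is. For recent work on a triangle with rational angles, see \cite{Bi}.

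\begin{thm}\label{brownian}
Suppose that the angle $\theta$ of $\Delta$ at a vertex $v$ is not in $\pi{\bf Q}$. Then $u$ is D-algebraic if and only if the other two angles are right or $\nu$ is an integer.
\end{thm}

Put $\beta=\pi/\theta$. In a stereographic coordinate $\zeta$, the eigenvalue equation reads
\[
\psi_{\zeta\bar\zeta}=-\nu(\nu+1)(1+\zeta\bar\zeta)^{-2}\psi .
\]

\begin{proof}[Proof of sufficiency]
With two right angles, $u=x_3\,\Im(x_1+ix_2)^\beta$ in suitable Cartesian coordinates. For integer $\nu$ we use a classical property of the equation above, see \cite{BR}. Define $q_0=\psi$ and
\[
q_{n+1}=(1+\zeta\bar\zeta)^{-2n}\,\partial_\zeta\big((1+\zeta\bar\zeta)^{2n}q_n\big).
\]
The differentials $q_n\,d\zeta^n$ are covariant derivatives of $\psi$, so they do not depend on the stereographic coordinate. By induction,
\[
\partial_{\bar\zeta}q_{n+1}=\big(n(n+1)-\nu(\nu+1)\big)(1+\zeta\bar\zeta)^{-2}q_n .
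\]
Hence $q_{\nu+1}d\zeta^{\nu+1}$ is holomorphic. It is purely imaginary along the sides, because $\psi$ is odd across them. At a vertex $\zeta=0$ of angle $\alpha$, we have $q_{\nu+1}=O(|\zeta|^{\pi/\alpha-\nu-1})$.

Let $w$ map $\Delta$ conformally onto the upper half plane, with the vertices sent to $0,1,\infty$. Schwarz reflection gives
\[
q_{\nu+1}\,d\zeta^{\nu+1}=\frac{iP(w)\,dw^{\nu+1}}{w^\nu(1-w)^\nu}
\]
for a real polynomial $P$ of degree at most $\nu-2$. The function $w$ is the inverse of a quotient of hypergeometric functions, so it is D-algebraic. Therefore $\psi$ is $\partial_\zeta$-algebraic. By conjugation it is $\partial_{\bar\zeta}$-algebraic, and (D2) applies.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $\psi$ is D-algebraic, that $\nu\notin{\bf Z}$, and that the other two angles are not both right. Reflect $\Delta$ in the side opposite to $v$, and extend $\psi$ as an odd function. The image $v'$ of $v$ differs from $\pm v$. Join $v$ to $v'$ by two geodesic segments that meet at an interior point of that side and lie on distinct great circles. The resulting path $\gamma$ contains no pair of antipodal points.

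\smallskip\noindent\emph{Splitting at the vertices.} With $\zeta$ centred at $v$, separation of variables gives
\[
\psi=A+\overline A,\qquad A=\sum_{j\geq1}a_j\zeta^{j\beta}h_j(\zeta\bar\zeta),\qquad h_j(s)={}_2F_1\Big(-\nu,\nu+1;1+j\beta;\frac s{1+s}\Big).
\]
Similarly $\psi=A'+\overline{A'}$ near $v'$. We compare $A$ and $A'$ by Riemann's method \cite{Ve}. For a point $x$ of the sphere, let $P_x(y)=P_\nu(x\cdot y)$ be the Legendre function, and write $d^cf=f_\zeta\,d\zeta-f_{\bar\zeta}\,d\bar\zeta$. The form
\[
\varpi_x=P_x\,d^c\psi-\psi\,d^cP_x
\]
is closed away from $-x$.

For $x$ near $v$ we have $\int_v^x\varpi_x=A(x)-\overline A(x)$. To see this, treat $\zeta$ and $\bar\zeta$ as independent variables. Integrate the part containing $A$ along $(0,0)\to(0,\bar\zeta_x)\to(\zeta_x,\bar\zeta_x)$. On the first leg $A=0$, and on the second $P_x=1$, so the result is $A(x)$. The part containing $\overline A$ is symmetric.

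It follows that $A$ and $\overline A$ continue along $\gamma$, and that
\[
A=A'+R,\qquad\overline A=\overline{A'}-R,\qquad R(x)=\frac12\int_\gamma\varpi_x .
\]
The function $R$ is analytic outside the antipodal arc $-\gamma$, and in particular at $v$ and $v'$. Near $y=-x$ we have $P_x(y)\sim\pi^{-1}\sin(\pi\nu)\log(1+x\cdot y)$. By Green's formula, the two continuations of $R$ across $-\gamma$ differ by a non-zero multiple of $\psi(-x)$.

\smallskip\noindent\emph{Two derivations.} Let $\mathscr L=\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}$ be the generator of rotations about $v$, and $\mathscr L'$ that about $v'$. Consider the ring of functions along $\gamma$ generated by the Cartesian coordinates and by all derivatives of $A$, $\overline A$ and $R$ along rotation fields.

Near $v$, each element has an expansion in monomials $\zeta^{a+j\beta}\bar\zeta^{b+l\beta}$ with integer $a,b,j,l$. These integers are unique because $\beta$ is irrational. Multiplying each monomial by $j\beta$ defines a derivation $\mathscr D$. It commutes with the rotation fields and kills the coordinates, $R$ and $\overline A$, while $\mathscr DA=\mathscr LA$. So it preserves the ring. The corresponding derivation $\mathscr D'$ at $v'$ kills the same functions, and $\mathscr D'A=\mathscr L'A-\mathscr L'R$.

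By induction on the degree, for every polynomial $P$,
\[
\big(P(-\operatorname{ad}\mathscr D)\mathscr D'\big)\psi=\big(P(\operatorname{ad}\mathscr L)\mathscr L'\big)A-P(\mathscr L)\mathscr L'R .
\]
On $\mathfrak{so}_3({\bf C})$, the operator $\operatorname{ad}\mathscr L$ has eigenvalues $0$ and $\pm1$. So the first term on the right vanishes when $P(s)$ is divisible by $s^3-s$.

Any derivation that kills the coordinates and commutes with the rotation fields maps $\psi$ into the space $\mathscr T_a$ of Lemma \ref{tangent}. This is seen by applying it to the differential equations of $\psi$. As that space is finite-dimensional, $P(\mathscr L)\mathscr L'R=0$ for some $P\neq0$. Taking the jump across $-\gamma$ gives
\[
P(\mathscr L)\mathscr L'\psi=0 .
\]

\smallskip\noindent\emph{Conclusion.} Decompose $\mathscr L'\psi$ near $v$ into eigenfunctions of $\mathscr L$. Since $v'\neq\pm v$, the component with eigenvalue $j\beta-1$ begins with a non-zero multiple of $a_j\zeta^{j\beta-1}$. Thus $P(j\beta-1)a_j=0$ for all $j$, and only finitely many $a_j$ are non-zero. Each $h_j(\zeta\bar\zeta)$ is analytic outside $-v$, so $\psi$ continues analytically along $\gamma$ to a neighborhood of $v'$. This is impossible, because the leading term of $\psi$ at $v'$ has irrational degree.
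\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} K.W. Bauer and S. Ruscheweyh, \emph{Differential operators for partial differential equations and function theoretic applications}, Lecture Notes in Math. 791, Springer, 1980.
\bibitem{BBMR} O. Bernardi, M. Bousquet-M\'elou and K. Raschel, Counting quadrant walks via Tutte's invariant method, \emph{Comb. Theory} 1 (2021).
\bibitem{Bi} M. Biroli, Capture of a diffusing lamb by three diffusing lions: hidden symmetry and an exact solution, arXiv:2611.35079.
\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, 3D positive lattice walks and spherical triangles, \emph{J. Combin. Theory Ser. A} 172 (2020).
\bibitem{BBKM} A. Bostan, M. Bousquet-M\'elou, M. Kauers and S. Melczer, On 3-dimensional lattice walks confined to the positive octant, \emph{Ann. Comb.} 20 (2016).
\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014).
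\bibitem{BMM} M. Bousquet-M\'elou and M. Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010).
\bibitem{CD} S. Cantat and R. Dujardin, Invariant measures for large automorphism groups of projective surfaces, \emph{Transform. Groups} (2023).
\bibitem{Cas} G. Casale, Enveloppe galoisienne d'une application rationnelle de ${\bf P}^1$, \emph{Publ. Mat.} 50 (2006).
\bibitem{DS} J. Dahne and B. Salvy, Computation of tight enclosures for Laplacian eigenvalues, \emph{SIAM J. Sci. Comput.} 42 (2020).
\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).
\bibitem{DH} T. Dreyfus and C. Hardouin, Length derivative of the generating series of walks confined in the quarter plane, \emph{Confluentes Math.} 13 (2021).
\bibitem{DHRS} T. Dreyfus, C. Hardouin, J. Roques and M.F. Singer, On the nature of the generating series of walks in the quarter plane, \emph{Invent. Math.} 213 (2018).
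\bibitem{DHW} D.K. Du, Q.-H. Hou and R.-H. Wang, Infinite orders and non-D-finite property of 3-dimensional lattice walks, \emph{Electron. J. Combin.} 23 (2016).
\bibitem{Du} J.J. Duistermaat, \emph{Discrete integrable systems: QRT maps and elliptic surfaces}, Springer, 2010.
\bibitem{EHR} A. Elvey Price, E. Humbert and K. Raschel, On the finiteness of the group associated with weighted walks in multidimensional orthants, arXiv:2512.24027.
\bibitem{ENR} A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, arXiv:2309.15209.
\bibitem{FIM} G. Fayolle, R. Iasnogorodski and V. Malyshev, \emph{Random walks in the quarter-plane}, Springer, 1999.
\bibitem{HS} C. Hardouin and M.F. Singer, On differentially algebraic generating series for walks in the quarter plane, \emph{Selecta Math.} 27 (2021).
\bibitem{HJR} L. Hillairet, H. Jenne and K. Raschel, Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent, arXiv:2112.03567.
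\bibitem{KW} M. Kauers and R.-H. Wang, Lattice walks in the octant with infinite associated groups, arXiv:1703.05057.
\bibitem{KR11} I. Kurkova and K. Raschel, Random walks in ${\bf Z}_+^2$ with non-zero drift absorbed at the axes, \emph{Bull. Soc. Math. France} 139 (2011).
\bibitem{KR12} I. Kurkova and K. Raschel, On the functions counting walks with small steps in the quarter plane, \emph{Publ. Math. IH\'ES} 116 (2012).
\bibitem{Malg} B. Malgrange, Le groupo\"ide de Galois d'un feuilletage, \emph{Monogr. Enseign. Math.} 38 (2001).
\bibitem{Man} Yu.I. Manin, Rational points of algebraic curves over function fields, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 27 (1963).
\bibitem{Ra} K. Raschel, Random walks in the quarter plane, discrete harmonic functions and conformal mappings (with an appendix by S. Franceschi), \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{Ve} I.N. Vekua, \emph{New methods for solving elliptic equations}, North-Holland, 1967.
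\end{thebibliography}

\end{document}
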